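\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\att}{att}
\DeclareMathOperator{\sad}{sad}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\rne}{rne}
\DeclareMathOperator{\bas}{bas}
\DeclareMathOperator{\nrc}{nrc}

\begin{document}

\title[Generic automorphisms of Stein manifolds]{A short proof of the Arosio--L\'arusson theorem on generic automorphisms of Stein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Arosio and L\'arusson described the Fatou and Julia sets, the non-wandering and chain-recurrent sets, and the largest chaotic set of a generic automorphism of a Stein manifold with the density property. We give a short proof of their whole theorem from textbook results. Both halves of the Kupka--Smale theorem come from one transversality lemma. Recurrence in the Fatou set is settled by a quadratic inequality. A single connecting lemma gives the density of stable manifolds and shows that the closure of the saddles is one homoclinic class.
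\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}
\label{sec:intro}

\noindent
In a series of papers \cite{AL2019, AL2020, AL2022, AL2023} growing out of work of Forn\ae ss and Sibony \cite{FS1997}, Arosio and L\'arusson have studied generic holomorphic dynamics on manifolds with many symmetries. The subject of \cite{AL2023} is a Stein manifold $X$ with Varolin's density property \cite{Varolin2001}, which means that the complete holomorphic vector fields generate a dense subalgebra of the Lie algebra of all holomorphic vector fields. The basic example is $\C^n$, $n\geq 2$. The group $\Aut X$ is a Polish group in the compact-open topology, and a property is called generic if it holds outside a meagre subset.

Our purpose is to give a short and self-contained proof of the main result of \cite{AL2023}, which reads as follows. For $\C^n$, part (a) is due to Buzzard \cite{Buzzard1998}. Definitions are collected at the end of this section.

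\begin{theorem}[Arosio and L\'arusson] \label{t:main}
Let $X$ be a Stein manifold with the density property. The following hold for generic $f\in\Aut X$.
\begin{enumerate}
\item[(a)] All periodic points are hyperbolic, and all homoclinic and heteroclinic points are transverse.
\item[(b)] There is a saddle fixed point $q$ with $J_f^+=\overline{W_f^s(q)}$. The set $J_f^+$ is connected, its interior is empty, and near none of its points is it an embedded topological manifold. If $B$ is a connected component of the basin of an attracting cycle, then $\partial B=J_f^+$.
\item[(c)] $F_f^+=\rne(f)=\bas(f)\cup\nrc(f)$, and the connected components of this set are Stein.
\item[(d)] $\Omega_f=J_f\cup\att(f)\cup\rep(f)$. Both $\Omega_f$ and $J_f$ are non-compact and have empty interior.
\item[(e)] A point lies outside $C_f$ precisely when it is in the proper basin of an attracting or repelling cycle. Each such cycle is a chain-recurrence class, and there is exactly one more class, namely
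\[ \big(J_f^+\cup\nrc(f)\big)\cap\big(J_f^-\cup\nrc(f^{-1})\big). \]
\item[(f)] $J_f^*=\overline{\sad(f)}$ is a perfect, non-compact subset of $J_f$ and equals the closure of the set of transverse homoclinic points. The map $f$ is chaotic on $J_f^*$, and every forward invariant set on which $f$ is chaotic is contained in $J_f^*$.
\end{enumerate}
\end{theorem}

The proof in \cite{AL2023} relies on substantial arguments from four other papers \cite{AL2019, AL2020, AL2022, Buzzard1998}. We use no result from any of these five papers. The savings come in three places.

First, part (a) is obtained in \cite{AL2023} by a three-step induction on the period, taken from \cite{AL2022}, and by adapting Buzzard's proof with the help of the parametric Anders\'en--Lempert theorem. Here both statements follow by applying one transversality lemma to an explicit equation. The lemma is local, so each minimal period can be treated on its own. No approximation theorem for automorphisms is needed.

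Second, parts (c)--(e) depend on the fact that a non-wandering point in $\rne(f)$ is periodic. The known proof \cite[proof of Theorem 2, Step 1]{AL2020}, which follows \cite{FS1997}, constructs a limit retraction, a compact Lie group acting on its image, and a holomorphically convex totally real orbit. All this serves to produce an invariant vector field that can be approximated by global ones. We use instead the field $f^m-\id$, projected to $X$. It is already global, and it is invariant up to a quadratic error, which is enough (Theorem \ref{t:recurrence}).

Third, part (f) is proved in \cite{AL2023} through the theory of tame points and three separate perturbation arguments. These close an orbit, join two open sets by a cycle, and create a homoclinic point. Here the lemma that makes stable manifolds dense also shows that $J_f^*$ is a single homoclinic class (Theorem \ref{t:saddle}), and (f) then follows from the Birkhoff--Smale theorem.

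\begin{remark}
(1) Several ideas are borrowed. Perturbing an orbit after it has left a large compact set, and applying Cauchy estimates in the parameter on $\rne(f)$, both go back to \cite{FS1997}; for the latter see also \cite[Lemma 2]{AL2020}. The proof that stable manifolds are dense follows Peters, Vivas, and Wold \cite{PVW2008} and \cite{AL2023}. Lemma \ref{l:jump} is a variant of \cite[Theorem 2]{Varolin2000}. Our deduction of (b)--(e) from Theorems \ref{t:saddle} and \ref{t:recurrence} follows the outline of \cite{AL2023}, with an argument about hulls taken from \cite{AL2020}.

(2) Approaching Kupka--Smale theorems through parametric transversality is classical \cite{AR1967}, and \eqref{e:melnikov} below is a Melnikov sum; compare \cite{LMR2008}. In the proof of Theorem \ref{t:recurrence}, the bound on return times is the argument behind Weil's lemma on cyclic subgroups of locally compact groups. Treating a small displacement as a vector field is a device of H.~Cartan.

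(3) That every saddle has stable manifold dense in $J_f^+$ and transverse homoclinic points dense in $J_f^*$ is stated in \cite[Section 6]{AL2025} as a strengthening of \cite{AL2023}. The proofs, omitted there, are modelled on the volume-preserving case and go through tame points. So the statement of Theorem \ref{t:saddle} is not new. What differs is that we derive its homoclinic part directly from the density of unstable manifolds, and then use it to prove (f).
\end{remark}

Throughout, $X$ is a connected Stein manifold with the density property. Its dimension $n$ is at least $2$, since open Riemann surfaces never have the property. We embed $X$ as a closed submanifold of some $\C^N$, so bounded means relatively compact. Vector fields are holomorphic, and complete means integrable for all complex time. Inversion is a homeomorphism of $\Aut X$, so whatever we prove for generic $f$ may also be applied to $f^{-1}$. We use the following terms for $f\in\Aut X$.
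\begin{itemize}
\item A point $p$ of minimal period $m$ is hyperbolic if no eigenvalue of $d_pf^m$ lies on the unit circle. It is then attracting, repelling, or a saddle, and these three types form the sets $\att(f)$, $\rep(f)$, $\sad(f)$. The stable and unstable manifolds of a saddle $p$ under $f^m$ are $W_f^s(p)$ and $W_f^u(p)$.
\item A heteroclinic point is a non-periodic point of $W_f^u(p)\cap W_f^s(q)$ for saddles $p$ and $q$. It is homoclinic if $p$ and $q$ lie on one cycle, and transverse if the two manifolds meet transversely there.
\item $F_f^+$ is the open set on which the forward iterates form a normal family, convergence to infinity being allowed. We put $J_f^+=X\setminus F_f^+$, $F_f^-=F_{f^{-1}}^+$, $J_f^-=J_{f^{-1}}^+$, and $J_f=J_f^+\cap J_f^-$.
\item $p\in\rne(f)$ if the maps $g^j$, for all $j\geq0$ and all $g$ in some neighbourhood of $f$, are uniformly bounded on some neighbourhood of $p$. Montel's theorem gives $\rne(f)\subset F_f^+$.
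\item $\bas(f)$ is the union of the basins of the attracting cycles. The basin of a repelling cycle is its basin under $f^{-1}$. Removing the cycle from a basin leaves the proper basin.
\item A component of $F_f^+$ is recurrent if it contains an $\omega$-limit point of one of its points. The other components make up $\nrc(f)$.
\item $p\in\Omega_f$ (is non-wandering) if each neighbourhood $U$ of $p$ meets $f^k(U)$ for some $k\geq1$. The chain-recurrent set $C_f$ is defined in Section \ref{sec:chain}.
\item Following \cite{Touhey1997}, $f$ is chaotic on a forward invariant set $\Lambda$ if any two nonempty relatively open subsets of $\Lambda$ are met by a common cycle. We require that $\Lambda$ is not a single cycle. This convention is tacit in \cite{AL2023}, and is needed in (f) because of the attracting cycles.
\end{itemize}

\section{Preliminaries on vector fields and stable manifolds}
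\label{sec:prelim}

\noindent
Besides the basic theory of Stein manifolds, we need two standard consequences of the density property.

\smallskip\noindent
(D1) \emph{Finite sums of complete vector fields are dense among all vector fields.} Indeed, the closure of their span is invariant under pullback by complete flows, hence under brackets with complete fields, so it contains the Lie algebra that these generate. By Cartan's Theorem B, it follows that the $1$-jets of complete fields along a finite set span the space of all $1$-jets along that set.

\smallskip\noindent
(D2) \emph{If the flow of a vector field on $X$ exists for $0\leq t\leq1$ on an open set $U$, then its time-one map is a locally uniform limit on $U$ of automorphisms of $X$.} This is the basic form of the Anders\'en--Lempert theorem; see \cite{Varolin2001} or \cite[Chapter 4]{Forstneric2017}.

\smallskip
Let $v$ be a complete field with flow $\phi_t$, let $f_t=\phi_t\circ f$, and let $c(t)$ be a holomorphic curve in $X$. Put $x_i=f^i(c(0))$ and $w_i=\frac{d}{dt}\big|_{t=0}f_t^i(c(t))$. By the chain rule,
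\begin{equation} \label{e:variation}
w_i=d_{x_{i-1}}f(w_{i-1})+v(x_i),\qquad i\in\Z.
\end{equation}

From hyperbolic dynamics we use three classical theorems. By a disc we mean a holomorphic embedding of a ball of any dimension, or its image.

\smallskip\noindent
(H1) \emph{Stable manifold theorem} \cite[Chapter 2]{PdM1982}. Let $p$ be a saddle of $f$ of period $m$. There are a neighbourhood $U$ of $p$, a compact neighbourhood $Q$ of its cycle, and $\delta>0$ with the following properties. For every $g$ in
\[ \mathscr U=\{g\in\Aut X:\sup\nolimits_Q|g-f|<\delta\}, \]
the map $g^m$ has a unique fixed point $p_g$ in $U$, and $p_g$ is a saddle. Its local stable and unstable manifolds are discs $\sigma_g^s$ and $\sigma_g^u$, defined on fixed balls. Forward orbits from $\sigma_g^s$ and backward orbits from $\sigma_g^u$ stay in $Q$. The manifolds $W_g^s(p_g)$ and $W_g^u(p_g)$ are the unions of the backward images of $\sigma_g^s$ and of the forward images of $\sigma_g^u$ under $g^m$, respectively. The point $p_g$ and the two discs depend continuously on the restriction $g|_Q$, and holomorphically on $t$ when $g$ varies in a holomorphic family $g_t$. (The usual proof by the implicit function theorem in a space of sequences \cite{Irwin1970} admits holomorphic parameters.)

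We call $(p_g)_{g\in\mathscr U}$ a \emph{branch}. As $\Aut X\times X$ is second countable, we can fix countably many branches that together contain every saddle of every automorphism.

\smallskip\noindent
(H2) \emph{Lambda lemma} \cite[Chapter 2]{PdM1982}. If $q$ is a saddle fixed point of $f$, and $U$ and $V$ are open sets meeting $W_f^s(q)$ and $W_f^u(q)$, respectively, then $f^k(U)$ meets $V$ for all large $k$.

\smallskip\noindent
(H3) \emph{Birkhoff--Smale theorem} \cite[Sections 6.4 and 6.5]{KH1995}. If $x$ and $y$ are transverse homoclinic points of the same saddle cycle, possibly equal, then there are saddle cycles passing arbitrarily close to both. (The cycle and the orbits of $x$ and $y$ form a compact hyperbolic set. It contains periodic pseudo-orbits through $x$ and $y$ with arbitrarily small jumps, and these are shadowed by saddle cycles.)

\smallskip
Note that if $x\in F_f^+$ has bounded forward orbit, then the derivatives $d_xf^k$, $k\geq0$, are bounded, by normality.

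\begin{lemma} \label{l:stable}
Let $p$ be a saddle of $f$ and let $x\in W_f^s(p)$. If a covector $\xi_0$ at $x$ vanishes on $T_xW_f^s(p)$, then $\xi_i=\xi_0\circ(d_xf^i)^{-1}$ tends to $0$ exponentially as $i\to+\infty$. Moreover, $W_f^s(p)$ is unbounded and contained in $J_f^+$.
\end{lemma}

\begin{proof}
Let $m$ be the period. The map $\xi\mapsto\xi\circ(df^m)^{-1}$ preserves the conormal bundle of the stable manifold. On the fibre over $p$, its eigenvalues are the inverses of the unstable eigenvalues, so near $p$ it is a contraction in a suitable norm. This proves the first claim. Taking $\xi_0\neq0$, we see from $\xi_0=\xi_i\circ d_xf^i$ that $d_xf^i$ is unbounded, so $x\in J_f^+$. If $W_f^s(p)$ were bounded, Cauchy estimates for $f^{-km}\circ\sigma_f^s$ would bound $d_pf^{-km}$, $k\geq0$, on the stable subspace, which is impossible.
\end{proof}

\section{The Kupka--Smale theorem}
\label{sec:KS}

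\noindent
Let $E$ be a continuous map from an open subset of $\Aut X\times\C^k$ to $\C^l$, such that $E(g_t,z)$ is holomorphic in $(t,z)$ for every holomorphic family $g_t$ of automorphisms. For a complete field $v$ with flow $\phi_t$, write $\partial_vE(f,z)=\frac{d}{dt}\big|_{t=0}E(\phi_t\circ f,z)$.

\begin{lemma} \label{l:sard}
Let $M$ be a real submanifold of $\C^k$. Suppose that at each zero $(f,z)$ of $E$ with $z\in M$, the vectors $\partial_vE$ and the image of $T_zM$ under the derivative of $E(f,\cdot)$ together span $\C^l$ over $\mathbb R$. Then for generic $f$, $0$ is a regular value of $E(f,\cdot)|_M$.
\end{lemma}

\begin{proof}
At a zero $(f_0,z_0)$, finitely many complete fields suffice, with flows $\phi^1,\dots,\phi^r$, say. Put $\Phi_t=\phi_{t_1}^1\circ\dots\circ\phi_{t_r}^r$ for $t\in\C^r$. By Cauchy's formula, the derivative of $(t,z)\mapsto E(\Phi_t\circ f,z)$ is continuous in $(f,t,z)$. So there are an open neighbourhood $\mathscr V$ of $f_0$ and a compact neighbourhood $B$ of $z_0$ in $M$ such that for each $f\in\mathscr V$, this map is a submersion near $\{0\}\times B$ in $\C^r\times M$. By the parametric form of Sard's theorem, for almost every small $t$, the map $E(\Phi_t\circ f,\cdot)|_M$ has no critical zero in $B$. Hence the set of $f\in\mathscr V$ that do have a critical zero in $B$, which is closed in $\mathscr V$, is nowhere dense. Countably many of the sets $\mathscr V\times B^\circ$ cover the zeros of $E$ with $z\in M$.
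\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(a)]
Fix a countable atlas on $X$.

\smallskip\noindent
\emph{Periodic points.} Fix $m\geq1$, a chart, and $j\in\{1,\dots,n\}$. Let $z=(x,w,\lambda)$, where $x$ is in the chart, $w\in\C^n$ has $j$-th entry $1$, and $\lambda\in\C$. Let $M$ be given by $|\lambda|=1$, so that $\dim_{\mathbb R}M=4n-1$. On the open set where $f(x),\dots,f^m(x)$ are distinct and $f^m(x)$ is in the chart, put
\[ E(f,z)=\big(f^m(x)-x,\ d_xf^m(w)-\lambda w\big)\in\C^{2n}. \]
Every non-hyperbolic periodic point gives a zero with $z\in M$ of one of these countably many maps.

At such a zero, the chain rule expresses $\partial_vE$ as a linear function of the $1$-jet of $v$ along the cycle of $x$. On jets that vanish at the other points of the cycle, this function is $(v(x),\lambda\,d_xv(w))$, so it is surjective. By (D1), Lemma \ref{l:sard} applies. Thus for generic $f$, $0$ is a regular value of $E(f,\cdot)|_M$. Since $4n-1<4n$, it is not a value at all.

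\smallskip\noindent
\emph{Heteroclinic points.} Fix $k\geq1$, a chart, and two branches, possibly equal. Let $\alpha_f$ be the unstable disc of the first branch and $\beta_f$ the stable disc of the second. On the open set where both terms are defined and lie in the chart, put
\[ E(f,a,b)=f^k(\alpha_f(a))-\beta_f(b)\in\C^n. \]
Every heteroclinic orbit contains the point $x_0=\beta_f(b)$ for a zero of one of these countably many maps. The orbit is transverse exactly when the derivative of $E$ in $(a,b)$ is surjective. So it suffices to verify the hypothesis of Lemma \ref{l:sard}, with $M$ the whole space.

If it fails at a zero, then there is a covector $\xi_0\neq0$ at $x_0$ that annihilates every $\partial_vE$ and the tangent spaces of both invariant manifolds. In particular $x_0$ is not the saddle itself, so the points $x_i=f^i(x_0)$, $i\in\Z$, are distinct. By Lemma \ref{l:stable}, applied to $f$ and to $f^{-1}$, the covectors $\xi_i=\xi_0\circ(d_{x_0}f^i)^{-1}$ decay exponentially as $i\to\pm\infty$. For any holomorphic curve $c$ with $c(0)=x_0$, formula \eqref{e:variation} gives
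\[ \xi_i(w_i)-\xi_{i-1}(w_{i-1})=\xi_i(v(x_i)). \]
For $c(t)=f_t^k(\alpha_{f_t}(a))$, the points $f_t^i(c(t))$ with $i\leq-k$ and $t$ small stay in a compact set by (H1). Cauchy estimates then bound $w_i$ as $i\to-\infty$, and summation gives $\xi_0(c'(0))=\sum_{i\leq0}\xi_i(v(x_i))$. For $c(t)=\beta_{f_t}(b)$ we get in the same way $-\xi_0(c'(0))=\sum_{i\geq1}\xi_i(v(x_i))$. Adding, we obtain
\begin{equation} \label{e:melnikov}
0=\xi_0(\partial_vE)=\sum_{i\in\Z}\xi_i(v(x_i)).
\end{equation}
The sum is linear and continuous in $v$, so by (D1) it vanishes for every vector field $v$.

Take a holomorphic function $h$ on $X$ that is $1$ at $x_0$ and $0$ on the two cycles. Then $|h(x_i)|\geq1$ for only finitely many $i$. Take a vector field $u$ with $\xi_0(u(x_0))=1$ that vanishes at these finitely many $x_i$, other than $x_0$. For $v=h^lu$, the sum in \eqref{e:melnikov} tends to $1$ as $l\to\infty$, a contradiction.
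\end{proof}

\section{Julia set and non-wandering set}
\label{sec:Julia}

\noindent
All remaining perturbations of $f$ come from the following lemma.

\begin{lemma} \label{l:jump}
Let $K\subset X$ be compact and holomorphically convex, let $a,b\in X\setminus K$, and let $A:T_aX\to T_bX$ be a linear isomorphism. There are automorphisms $\phi_k$ converging uniformly to the identity on a neighbourhood of $K$, and uniformly on a neighbourhood of $a$ to a map $\gamma$ with $\gamma(a)=b$ and $d_a\gamma=A$.
\end{lemma}

\begin{proof}
Call $A$ attainable if the conclusion holds. Composites and inverses of attainable maps are attainable, so attainability is an equivalence relation on the bundle of complex frames over $X\setminus K$. This bundle is connected. Indeed, $X\setminus K$ has no bounded component by the maximum principle, and a Stein manifold of dimension at least $2$ has only one end. So it suffices to show that the equivalence classes are open.

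Given $a\notin K$, choose a holomorphic function $h$ on $X$ with $|h|<1$ on $K$ and $h(a)=3$. By Runge's theorem, there are polynomials $P_k$ tending uniformly to $0$ on $\{|\zeta|\leq1\}$ and to $1$ on $\{|\zeta-3|\leq1\}$. Let $v$ be a vector field whose trajectory from $a$ stays in $\{|h-3|<1\}$ for $0\leq t\leq 1$, and let $\exp v$ be its time-one map. The time-one maps of the fields $(P_k\circ h)v$ converge to the identity near $K$ and to $\exp v$ near $a$. By (D2), $d_a(\exp v)$ is attainable.

Now let $v$ range over the small elements of a finite-dimensional space of fields that realises all $1$-jets at $a$. The map sending $v$ to the $1$-jet of $\exp v$ at $a$ is a submersion at $0$. Hence a frame at $a$ is equivalent to all nearby frames.
\end{proof}

\begin{lemma}[Connecting lemma] \label{l:connect}
Let $(q_g)_{g\in\mathscr U}$ be a branch of saddle fixed points, let $Q$ be as in {\rm(H1)}, and let $K\supset Q$ be compact and holomorphically convex. Let $f\in\mathscr U$, let $x$ be a point whose forward $f$-orbit is not contained in $K$, and let $T\subset T_xX$ be a subspace of the same dimension as $W_f^s(q_f)$. Then there are $g_k\in\mathscr U$, converging to $f$ uniformly near $K$, and discs in $W_{g_k}^s(q_{g_k})$ converging to a disc through $x$ with tangent space $T$.
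\end{lemma}

\begin{proof}
Let $a=f^i(x)$, $i\geq0$, be the first point of the orbit outside $K$. The manifold $W_f^s(q_f)$ is unbounded by Lemma \ref{l:stable}, and forward orbits in it end up in $Q$. So it contains a point $b\notin K$ with $f^l(b)\in K$ for all $l\geq1$. Choose $j\geq1$ and $c$ with $f^j(b)=\sigma_f^s(c)$.

Apply Lemma \ref{l:jump} with an isomorphism $A$ taking $d_xf^i(T)$ to $T_bW_f^s(q_f)$, and put $g_k=f\circ\phi_k$. Then $g_k\to f$ near $K$, so $g_k\in\mathscr U$ for large $k$, and $g_k\to f\circ\gamma$ near $a$. Consequently $g_k^{i+j}$ converges near $x$ to the local biholomorphism $G=f^j\circ\gamma\circ f^i$. By (H1), the discs $g_k^{-(i+j)}\circ\sigma_{g_k}^s$, restricted to a small ball about $c$, converge to $G^{-1}\circ\sigma_f^s$. This disc passes through $x$ with tangent space $T$.
\end{proof}

\begin{theorem} \label{t:saddle}
A generic automorphism $f$ has attracting fixed points and saddle fixed points outside every compact set. For each saddle fixed point $q$ of $f$, the following hold.
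\begin{enumerate}
\item[(i)] $J_f^+=X\setminus\rne(f)=\overline{W_f^s(q)}$ and $J_f^-=X\setminus\rne(f^{-1})=\overline{W_f^u(q)}$.
\item[(ii)] Every saddle of $f$ is a limit of transverse homoclinic points of $q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Below, $K$ denotes an arbitrarily large holomorphically convex compact set. Given any $f$, choose $a\notin K\cup f(K)$ and apply Lemma \ref{l:jump} with $b=f^{-1}(a)$. The map $f\circ\gamma$ fixes $a$ with whatever invertible derivative we like. Hyperbolic fixed points persist, so for large $k$, the automorphism $f\circ\phi_k$ has an attracting or a saddle fixed point near $a$, as we choose. Thus having a fixed point of either type outside a given compact set is an open and dense condition. The first claim follows by exhausting $X$.

For each of our countably many branches $(q_g)_{g\in\mathscr U}$ of fixed points, and each $U$ in a countable basis of open sets of $X$, let
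\begin{align*}
S&=\{g\in\mathscr U: W_g^s(q_g)\text{ meets }U\},\\
S'&=\{g\in\mathscr U: q_g\text{ has a transverse homoclinic point in }U\}.
\end{align*}
These sets are open by (H1), so their boundaries are nowhere dense. A generic $f$ lies on none of the boundaries, and so belongs to each of the sets in whose closure it lies. Choose a branch with $q=q_f$, and let $K\supset Q$.

(i) Suppose that $U$ meets $X\setminus\rne(f)$. By the definition of $\rne(f)$, there are $g\in\mathscr U$, as close to $f$ on $K$ as we like, and $x\in U$ whose forward $g$-orbit is not contained in $K$. By Lemma \ref{l:connect}, $g$ can be approximated on $K$ by elements of $S$. Hence $f\in\overline S$, so $f\in S$. Together with Lemma \ref{l:stable}, this gives
\[ X\setminus\rne(f)\subset\overline{W_f^s(q)}\subset J_f^+\subset X\setminus\rne(f). \]
The second half of (i) is the first half for $f^{-1}$.

(ii) Suppose that $U$ contains a saddle $p$ of $f$. Let $U'$ be the open set of points of $U$ whose forward orbit is not contained in $K$. By Lemma \ref{l:stable}, $W_f^u(p)$ has a point outside $K$, and some backward iterate of that point lies in $U$. So $U'$ meets $W_f^u(p)\subset J_f^-$, and by (i) it contains a point $x\in W_f^u(q)$.

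Only finitely many of the points $f^{-l}(x)$, $l\geq1$, lie outside $K$. Adjoin them to $K$, which remains holomorphically convex. Since $x\neq q$, the point $x$ is not periodic, so its forward orbit is still not contained in $K$. Apply Lemma \ref{l:connect} with $T$ complementary to $T_xW_f^u(q)$.

Write $x=f^l(\sigma_f^u(c))$. The backward orbit of $x$ lies in $K$, so the discs $g_k^l\circ\sigma_{g_k}^u$ in $W_{g_k}^u(q_{g_k})$ converge near $c$ to $f^l\circ\sigma_f^u$. For large $k$, they therefore meet the stable discs given by the lemma transversely near $x$, and $g_k\in S'$. Hence $f\in\overline{S'}$, so $f\in S'$.
\end{proof}

Theorem \ref{t:saddle}(i) and (H2) have the following consequence.

\begin{corollary} \label{c:mixing}
Let $f$ be generic. If $U$ and $V$ are open sets meeting $J_f^+$ and $J_f^-$, respectively, then $f^k(U)$ meets $V$ for all large $k$.
\end{corollary}

The next result needs no genericity.

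\begin{theorem} \label{t:recurrence}
For every $f\in\Aut X$, each point $p\in\Omega_f\cap\rne(f)$ is periodic.
\end{theorem}

\begin{proof}
Put $p_i=f^i(p)$, let $\Lambda$ be the compact closure of $\{p_i:i\geq0\}$, and let
\[ \delta_m=\sup_{i\geq0}|p_{i+m}-p_i|,\qquad m\geq1. \]
Suppose that $p$ is not periodic, so that all $\delta_m>0$. Let $U$ be an open neighbourhood of $p$ as in the definition of $\rne(f)$. The forward iterates of $f$ are equicontinuous at each point of $U$.

\smallskip\noindent
\emph{Step 1: recurrence.} Choose $y_k\to p$ and $m_k\geq1$ with $f^{m_k}(y_k)\to p$. Equicontinuity at $p$ gives first $p_{m_k}\to p$ and then $\delta_{m_k}\to0$. As $p$ is not periodic, $m_k\to\infty$. Since $p_{i+m_k}\to p_i$ for every $i$, we have
\begin{equation} \label{e:limsup}
\limsup_{k\to\infty}|p_{k+m}-p_k|=\delta_m\qquad\text{for all }m\geq1.
\end{equation}

\noindent
\emph{Step 2: bounds near $\Lambda$.} Let $B\Subset U$ be an open neighbourhood of $p$, and let $y\in\Lambda\cap\overline B$. By equicontinuity at $y$, the forward orbit of $y$ stays as close as we like to that of a suitable $p_i$, which accumulates at $p$. So $f^j(y)\in B$ for some $j\geq1$. By compactness, we can take $j\leq R$ with $R$ independent of $y$. Thus the orbit of $p$ returns to $B$ with gaps at most $R$, and
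\[ \Lambda\subset\bigcup_{j=0}^R f^j(\overline B)\subset\bigcup_{j\geq0}f^j(U). \]
The last set is open, and the forward iterates of $f$ are uniformly bounded on it.

Let $r$ be a holomorphic retraction onto $X$ of a neighbourhood of $X$ in $\C^N$ \cite[Section 3.3]{Forstneric2017}. The maps $f^j\circ r$, $j\geq 0$, are uniformly bounded near $\Lambda$ in $\C^N$. By Cauchy estimates and Taylor's formula, there is $C>0$ such that for all $x,y\in\Lambda$ and $j\geq0$, we have $\|d_xf^j\|\leq C$ and
\begin{equation} \label{e:taylor}
\big|f^j(y)-f^j(x)-d_xf^j\big(d_xr(y-x)\big)\big|\leq C|y-x|^2.
\end{equation}

\noindent
\emph{Step 3: a quadratic inequality.} For a vector field $v$ and $k\geq1$, consider the average
\[ A_k(v)=\frac1k\sum_{i=1}^k d_{p_i}f^{k-i}(v(p_i))\in\C^N. \]
If $v$ is complete, then $kA_k(v)=\frac{d}{dt}\big|_{t=0}f_t^k(p)$ by \eqref{e:variation}. Since $p\in\rne(f)$, Cauchy estimates in $t$ bound this independently of $k$, so $A_k(v)\to0$. As $|A_k(v)|\leq C\sup_\Lambda|v|$, it follows from (D1) that $A_k(v)\to0$ for every vector field $v$.

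Fix $m$ and take the vector field
\[ v(x)=d_xr\big(f^m(x)-x\big). \]
By \eqref{e:taylor} with $x=p_i$, $y=p_{i+m}$, and $j=k-i$, each of the $k$ terms being averaged is within $C\delta_m^2$ of $p_{k+m}-p_k$. So the same is true of $A_k(v)$. Letting $k\to\infty$ and using \eqref{e:limsup}, we get
\[ \delta_m\leq C\delta_m^2. \]
Hence $\delta_m\geq1/C$ for all $m$, contradicting $\delta_{m_k}\to0$.
\end{proof}

From now on, $f$ is generic. A periodic point in $F_f^+$ is hyperbolic, and the derivatives of the forward iterates there are bounded, so it is attracting. Since $F_f^+=\rne(f)$, Theorem \ref{t:recurrence} for $f$ and $f^{-1}$ gives
\begin{equation} \label{e:omega}
\Omega_f\cap F_f^+=\att(f),\qquad\Omega_f\cap F_f^-=\rep(f).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:main}(b), (c), (d)]
(b) By Theorem \ref{t:saddle}, there is a saddle fixed point $q$, and $J_f^+=\overline{W_f^s(q)}$. This set is connected.

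For $p\in\att(f)$ of period $m$, let $B_p$ be the basin of $p$ under $f^m$. It is an increasing union of preimages of a ball, so it is open and connected. The sets $B_p$ are therefore the components of the basins of the attracting cycles. By Vitali's theorem, $f^{km}\to p$ on the whole component of $F_f^+=\rne(f)$ that contains $B_p$. So $B_p$ is that component, and $\partial B_p\subset J_f^+$. Conversely, $p\in J_f^-$ by \eqref{e:omega}. By Corollary \ref{c:mixing}, an open set $U$ meeting $J_f^+$ has an image $f^{km}(U)$ meeting $B_p$, so $U$ itself meets $B_p$. Thus $J_f^+=\partial B_p$.

There are infinitely many sets $B_p$. It follows that $J_f^+$ has empty interior, and that $U\setminus J_f^+$ has infinitely many components for every open $U$ meeting $J_f^+$. If $J_f^+$ were a topological manifold near some point, we could choose a connected open $U$ with $U\cap J_f^+$ homeomorphic to a Euclidean space. By Alexander duality, $U\setminus J_f^+$ would then have at most two components.

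(c) We know that $F_f^+=\rne(f)$, and each $B_p$ is a recurrent component. If $x\in F_f^+$ has an $\omega$-limit point in $F_f^+$, then that point is non-wandering, hence attracting by \eqref{e:omega}, and $x\in\bas(f)$. So $F_f^+$ is the disjoint union of $\bas(f)$ and $\nrc(f)$. Since forward orbits in $\rne(f)$ are bounded, we also see that
\begin{equation} \label{e:nrc}
\text{every point of $\nrc(f)$ has an $\omega$-limit point in $J_f^+$.}
\end{equation}

Let $L\subset F_f^+$ be compact and let $L'\subset F_f^+$ be a compact neighbourhood of $L$. The forward iterates are uniformly bounded on $L'$, hence on its holomorphic hull $\widehat{L'}$ in $X$. So the interior of $\widehat{L'}$ lies in $F_f^+$. Every automorphism close enough to the identity maps $L$ into $L'$, and hence $\widehat L$ into $\widehat{L'}$. By (D1), the images of a given point under such automorphisms fill a neighbourhood of it. So $\widehat L$ lies in the interior of $\widehat{L'}$, and therefore in $F_f^+$. Thus $F_f^+$ is holomorphically convex and its components are Stein.

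(d) Corollary \ref{c:mixing} gives $J_f\subset\Omega_f$, and the formula for $\Omega_f$ follows from \eqref{e:omega}. By Lemma \ref{l:stable}, $J_f$ contains $\sad(f)$, which is unbounded by Theorem \ref{t:saddle}. So neither $J_f$ nor $\Omega_f$ is compact. Finally, $J_f\subset J_f^+$ is nowhere dense. The set $\att(f)$ is countable because the open sets $B_p$ are disjoint, and likewise for $\rep(f)$. Hence $\Omega_f$ has empty interior.
\end{proof}

\section{Chain-recurrent set}
\label{sec:chain}

\noindent
We use Hurley's definition \cite{Hurley1992}, which does not depend on the metric. Given a continuous function $\epsilon:X\to(0,\infty)$, an $\epsilon$-chain is a sequence $x_0,\dots,x_k$, $k\geq1$, with $|f(x_j)-x_{j+1}|<\epsilon(f(x_j))$ for $0\leq j<k$. Write $x\rightsquigarrow y$ if for every $\epsilon$ there is an $\epsilon$-chain from $x$ to $y$. Then $C_f=\{x:x\rightsquigarrow x\}$, and $x,y\in C_f$ are in the same chain-recurrence class if $x\rightsquigarrow y$ and $y\rightsquigarrow x$.

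\begin{proof}[Proof of Theorem \ref{t:main}(e)]
Let $x$ be in the basin of an attracting cycle $O$, and let $y\notin O\cup\{f^k(x):k\geq1\}$. Choose a compact neighbourhood $L$ of $O$ with $f(L)\subset L^\circ$ and $y\notin L$. For a small constant $\epsilon$, an $\epsilon$-chain from $x$ follows the orbit of $x$ closely until it is inside $L$, and then never leaves $L$. So $x\rightsquigarrow y$ fails. It follows that the proper basin of $O$ is disjoint from $C_f$ and that $O$ is a chain-recurrence class. The same argument, with chains read backwards, applies to repelling cycles.

By (c), for $f$ and $f^{-1}$, the complement of all the basins is
\[ Z=\big(J_f^+\cup\nrc(f)\big)\cap\big(J_f^-\cup\nrc(f^{-1})\big), \]
and $Z\supset J_f\neq\varnothing$. It remains to prove that $x\rightsquigarrow y$ for all $x,y\in Z$. Fix $\epsilon$. By \eqref{e:nrc} and the invariance of $J_f^\pm$, the forward orbit of $x$ lies in $J_f^+$ or accumulates on it, and similarly for the backward orbit of $y$ and $J_f^-$. Hence there are $i,j\geq1$ such that the open sets
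\[ U=\{z:|f^i(x)-z|<\epsilon(f^i(x))\},\qquad V=\{z:|z-f^{-j}(y)|<\epsilon(z)\} \]
meet $J_f^+$ and $J_f^-$, respectively. Corollary \ref{c:mixing} gives $u\in U$ and $k\geq1$ with $f^k(u)\in V$. Then
\[ x,\dots,f^{i-1}(x),\ u,\dots,f^{k-1}(u),\ f^{-j}(y),\dots,y \]
is an $\epsilon$-chain from $x$ to $y$.
\end{proof}

\section{Chaotic Julia set and homoclinic points}
\label{sec:chaos}

\begin{proof}[Proof of Theorem \ref{t:main}(f)]
We saw in the proof of (d) that $\sad(f)$ is an unbounded subset of the closed set $J_f$. So $J_f^*$ is a non-compact subset of $J_f$.

Fix a saddle fixed point $q$. By (H3), every transverse homoclinic point of $f$ lies in $J_f^*$. By Theorem \ref{t:saddle}(ii), those of $q$ alone are dense in $J_f^*$. So $J_f^*$ is the closure of the set of transverse homoclinic points. It is perfect, because the saddles and the homoclinic points are disjoint dense subsets of it.

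Any two open sets meeting $J_f^*$ both contain transverse homoclinic points of $q$. By (H3), they are met by a common saddle cycle, and this cycle lies in $J_f^*$. So $f$ is chaotic on $J_f^*$.

Finally, let $f$ be chaotic on a forward invariant set $\Lambda$. Then the periodic points in $\Lambda$ are dense in $\Lambda$. If $\Lambda$ contained an attracting or repelling cycle $O$, no cycle could meet both the basin of $O$ and the nonempty relatively open set $\Lambda\setminus O$. So by (a), all periodic points in $\Lambda$ are saddles, and $\Lambda\subset J_f^*$.
\end{proof}

\end{document}
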